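\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\bf The infra-red attractor of the three-generation non-minimal
supersymmetric standard model with R-parity violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{abstract}
We determine all infra-red stable fixed points of the one-loop Yukawa
evolution in the non-minimal supersymmetric standard model (NMSSM) with
R-parity violation, keeping its 77 complex trilinear couplings, arbitrary
flavour mixing and all three gauge couplings. On these fixed points the
squares of the $Q\overline UH_2$ couplings, of the $H_1Q\overline D$ and
$LQ\overline D$ couplings, and of the $\overline D\,\overline D\,\overline U$
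couplings add up to $16/47$, $12/47$ and $125/94$ times $g_3^2$.
We prove that a trajectory converges to one of them if and only if it starts
outside an explicit algebraic set of measure zero. Each of them violates
lepton number as well as baryon number, in contrast with the conclusion of
third generation analyses. The fixed point found to be stable in those
analyses has at least 41 repulsive complex directions. We obtain the
corresponding results when baryon or lepton number is conserved. With baryon
number violation alone, we give the infra-red limit explicitly in terms of the
initial couplings. No stable fixed point accommodates the top-quark mass or
the charm-top hierarchy.
\end{abstract}
\vspace{0.5cm}
{\it PACS No.: 11.10.Hi, 11.30.Fs, 11.30.Hv, 12.60.Jv}\\
{\it Keywords: Supersymmetry, R-parity violation, Flavour mixing, Global
stability of fixed points}

\newpage

A ratio of a Yukawa coupling to the strong gauge coupling can lose the memory
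of its initial value by approaching an infra-red stable fixed
point~\cite{pendross}. In supersymmetric models the candidates for this
behaviour include the couplings that violate baryon number ($B$), lepton
number ($L$) and R-parity. Their fixed points were studied in the minimal
supersymmetric standard model (MSSM) by Ananthanarayan and
Pandita~\cite{anant}, and in its singlet extension, the NMSSM, by Pandita and
Paulraj~\cite{pp}. The most complete analysis of the NMSSM known to us is that
of Pandita~\cite{pandita}, who allowed $B$ and $L$ violation together and
considered nine couplings of the heaviest generations. These works find a
single stable fixed point, at which only $h_t$, $h_b$ and $\lambda''_{233}$
are non-zero. They find no stable fixed point with $L$ violation.

These conclusions rest on omitting most of the couplings, neglecting the
electroweak interactions, and linearizing about each fixed point. The general
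stability criteria of Allanach and King~\cite{allanach} and of Jack and
Jones~\cite{jj} are also local, and they assume a diagonal anomalous dimension
matrix. Larger sets of R-parity violating couplings have been treated for
quasi-fixed points~\cite{mambrini}, which concern a different limit. It has
thus remained open which fixed points of the full three-generation equations
are stable, and which initial conditions lead to them.

In this letter we answer both questions exactly at one loop. Our tools are
borrowed from several sources. The relation between the supersymmetric
renormalization group (RG) flow and the moment map of the flavour group is
discussed in~\cite{green}. The general theory of such gradient flows, and
their connection with polynomial invariants, is due to Kempf, Ness, Kirwan and
King~\cite{git}; see~\cite{grs} for an exposition. Determinants of Yukawa
matrices were used to construct RG invariants in~\cite{rystsov}, and our
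Lyapunov function is a matrix version of Volterra's~\cite{goh}. What is new
here is the solution of the R-parity violating model: its stable fixed points,
their exact basin of attraction, and their consequences for the couplings.

We combine $H_1$ and the lepton doublets into $\cL_\alpha=(H_1,L_a)$,
$\alpha=0,\dots,3$, and measure all couplings in units of $g_3$. The general
trilinear superpotential is then
\begin{align}
W/g_3={}&u_{ab}Q_a\overline U_bH_2+(d_\alpha)_{ab}\cL_\alpha Q_a\overline D_b
+\tfrac12\epsilon_{abl}w_{lc}\overline D_a\overline D_b\overline U_c\nonumber\\
&+\tfrac12e_{\alpha\beta c}\cL_\alpha\cL_\beta\overline E_c
+\ell_\alpha N\cL_\alpha H_2-\tfrac13\kappa N^3 . \label{W}
\end{align}
In the usual notation, up to sign conventions, $h_U=g_3u$, $h_D=g_3d_0$,
$\lambda'_{abc}=g_3(d_a)_{bc}$ and $\lambda''_{abc}=g_3\epsilon_{abl}w_{lc}$.
The second line contains the colourless couplings $h_E$, $\lambda_{abc}$,
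$\lambda$, $\lambda_a$ and $k$. We treat four models together. Model BL has
all 77 complex couplings. Model B violates $B$ but conserves $L$ (38
couplings), model L violates $L$ but conserves $B$ (68 couplings), and model
R, included for comparison, conserves both (29 couplings). We write $n$ for
the number of doublets $\cL_\alpha$ that couple to quarks, so that $n=1$ in
models B and R, and $n=4$ in models BL and L.

Write (\ref{W}) as $\frac16y^{ijk}\Phi_i\Phi_j\Phi_k$, with indices running
over all field components. For a matrix $X$ acting on the fields, define
\begin{gather}
(X\cdot y)^{ijk}=X^i{}_ly^{ljk}+X^j{}_ly^{ilk}+X^k{}_ly^{ijl},\qquad
\langle v,y\rangle=\tfrac16\overline{v^{ijk}}\,y^{ijk},\nonumber\\
S^i{}_j=\tfrac12y^{ikl}\,\overline{y^{jkl}},\qquad\hbox{so that}\qquad
\Tr(XS)=\langle y,X\cdot y\rangle . \label{moment}
\end{gather}
Here $\Tr$ includes gauge indices, while $\tr$ will denote a flavour trace.
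The flavour block of a multiplet $\Phi$ is counted $m_\Phi$ times in $\Tr$,
with $m_Q=6$, $m_U=m_D=3$, $m_\cL=m_{H_2}=2$ and $m_E=m_N=1$. The blocks of
$S$ are
\begin{align}
S_Q&=uu^\dagger+\textstyle\sum_\alpha d_\alpha d_\alpha^\dagger,\qquad
S_U^T=2(u^\dagger u+w^\dagger w),\nonumber\\
S_D^T&=2\big(\textstyle\sum_\alpha d_\alpha^\dagger d_\alpha
+\tr ww^\dagger-ww^\dagger\big),\qquad
S_{H_2}=3\tr uu^\dagger+|\ell|^2,\nonumber\\
(S_\cL)_{\alpha\beta}&=3\tr d_\alpha d_\beta^\dagger
+e_{\alpha\gamma c}\bar e_{\beta\gamma c}+\ell_\alpha\bar\ell_\beta,
\label{blocks}\\
(S_E)_{ab}&=e_{\alpha\beta a}\bar e_{\alpha\beta b},\qquad
S_N=2|\ell|^2+2|\kappa|^2 .\nonumber
\end{align}
The one-loop RG equations~\cite{rge} for $Y=g_3y$ and the gauge couplings are
\begin{equation}
16\pi^2\frac{dY}{d\ln\mu}=\Big(g_3^2S-2\sum_Ag_A^2C_A\Big)\cdot Y,\qquad
16\pi^2\frac{dg_A}{d\ln\mu}=b_Ag_A^3,
\end{equation}
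where the $C_A$ are the quadratic Casimirs and $b_A=(33/5,1,-3)$. We use the
variable $s=\frac13\ln[g_3(\mu)/g_3(\mu_0)]$, which grows towards the
infra-red, and the ratios $r_A=g_A^2/g_3^2$, $A=1,2$. With a dot denoting
$d/ds$, the equations become
\begin{equation}
\dot y=-(\Gamma-\varepsilon)\cdot y,\qquad
\dot r_A=-2r_A(3+b_Ar_A), \label{flow}
\end{equation}
where
\begin{equation}
\Gamma=S-2C_3+1,\qquad \varepsilon=2(r_1C_1+r_2C_2).
\end{equation}
Thus $\Gamma=S-5/3$ on quarks and $\Gamma=S+1$ on the other fields. Since
$\dot r_A\le-6r_A$, we have $\varepsilon=O(e^{-6s})$. The fixed points are the
solutions of $r_A=0$, $\Gamma\cdot y=0$. Every solution of (\ref{flow}) is
bounded and exists for all $s\ge0$. Indeed,
$\frac12d\|y\|^2/ds=-\Tr S^2+O(\|y\|^2)$ by (\ref{moment}), and $\Tr S^2$ is
at least a positive multiple of $(\Tr S)^2=9\|y\|^4$.

We shall need the group of invertible complex flavour transformations $G$,
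which have one block $G_\Phi$ for each type of multiplet. If $L$ is conserved,
$H_1$ and the $L_a$ form separate blocks. In every model $G_\cL$ denotes the
$n\times n$ block of the doublets that couple to quarks. The quark couplings
transform as
\begin{gather}
u\to G_{H_2}\,G_QuG_U^T,\qquad
d_\alpha\to(G_\cL)_{\alpha\beta}\,G_Qd_\beta G_D^T,\nonumber\\
w\to(\det G_D)\,(G_D^T)^{-1}wG_U^T . \label{action}
\end{gather}
The RG evolution is itself such a transformation: $y(s)$ is the image of
$y(0)$ under the solution of $\dot G=-(\Gamma-\varepsilon)G$, $G(0)=1$.

We first construct the fixed points that will turn out to be stable. We look
for points at which the colourless couplings vanish and every block of $S$ is
a multiple of the unit matrix. Let $R_U$, $R_D$ and $R''$ be the values of
$\tr uu^\dagger$, $\sum_\alpha\tr d_\alpha d_\alpha^\dagger$ and
$\tr ww^\dagger$ at such a point, and put
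\begin{equation}
q=(R_U+R_D)/3,\qquad f=(R_U+R'')/3 .
\end{equation}
Taking traces in (\ref{blocks}) gives $S=S^*$, with
\begin{equation}
S^*_Q=q,\quad S^*_U=2f,\quad S^*_D=\frac{2R_D+4R''}{3},\quad
S^*_{H_2}=3R_U,\quad S^*_\cL=\frac{3R_D}{n}, \label{Sstar}
\end{equation}
and $S^*=0$ on the fields that do not couple to quarks. Let
$\Gamma^*=S^*-2C_3+1$. The conditions for $\Gamma^*$ to annihilate the
couplings $u$, $d_\alpha$ and $w$ are, respectively,
\begin{gather}
12R_U+R_D+2R''=7,\qquad R_U+(3+9/n)R_D+4R''=7,\nonumber\\
2R_U+4R_D+10R''=15 . \label{linear}
\end{gather}
When $B$ is conserved the last equation is replaced by $R''=0$. The solutions
are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\hbox{model}&n&R_U&R_D&R''\\ \hline
{\rm B}&1&23/67&6/67&187/134\\
{\rm BL}&4&16/47&12/47&125/94\\
{\rm L}&4&119/248&77/62&0\\
{\rm R}&1&7/13&7/13&0
\end{array} \label{table}
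\end{equation}
and from now on $R_U,R_D,R''$ stand for these numbers. Let $\cA$ be the set of
couplings with $S=S^*$. By (\ref{blocks}), it is given by $e=\ell=\kappa=0$
and
\begin{gather}
uu^\dagger+\sum_\alpha d_\alpha d_\alpha^\dagger=q,\qquad
u^\dagger u+w^\dagger w=f,\nonumber\\
\sum_\alpha d_\alpha^\dagger d_\alpha-ww^\dagger=q-f,\qquad
\tr d_\alpha d_\beta^\dagger=\frac{R_D}{n}\,\delta_{\alpha\beta},
\label{attractor}
\end{gather}
with $\alpha,\beta=0,\dots,n-1$. This set is not empty. Let $Z$ be a cyclic
$3\times3$ permutation matrix, and let $V_0,\dots,V_3$ be the unitary matrices
$1$, $Z$, $Z^2$ and $\diag(1,e^{2\pi i/3},e^{4\pi i/3})$. They satisfy
$\tr V_\alpha V_\beta^\dagger=3\delta_{\alpha\beta}$, so that
\begin{equation}
u=\sqrt{R_U/3}\;1,\qquad w=\sqrt{R''/3}\;1,\qquad
d_\alpha=\sqrt{R_D/(3n)}\;V_\alpha\quad(\alpha<n) \label{example}
\end{equation}
solves (\ref{attractor}). All points of $\cA$ are fixed points, and they have
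the common squared norm $\Delta=6(R_U+R_D+R'')$.

We next show that these fixed points are stable. The operator
$y\mapsto\Gamma^*\cdot y$ annihilates all quark couplings. It multiplies each
colourless coupling by a number not smaller than 3, since $\Gamma^*\ge1$ on
colourless fields. It is therefore non-negative. Moreover
$\Tr(S^*\Gamma^*)=0$, by (\ref{moment}) evaluated at (\ref{example}). Writing
$\Gamma=\Gamma^*+(S-S^*)$, we obtain, for arbitrary couplings,
\begin{equation}
F(y)\equiv\Tr\Gamma^2-\Tr\Gamma^{*2}
=\Tr(S-S^*)^2+2\langle y,\Gamma^*\cdot y\rangle\ge0 . \label{F}
\end{equation}
The polynomial $F$ vanishes exactly on $\cA$ and tends to infinity with
$\|y\|$. By (\ref{moment}), its gradient in the metric
${\rm Re}\langle\ ,\ \rangle$ is $4\Gamma\cdot y$.

The points of $\cA$ are not isolated, so linearization is not sufficient. We
use the \L ojasiewicz inequality~\cite{loj}: near a zero of a real analytic
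function $F$ one has $|F|^\theta\le c\|\nabla F\|$ for some $c>0$ and
$\frac12\le\theta<1$. Since $\cA$ is compact, the same constants can be used
on a whole set $\{F\le F_0\}$, with $0<F_0\le1$. The electroweak terms are
handled by a standard device~\cite{huang}. Choose $c_1>0$ so that
$\|\varepsilon\cdot y\|\le\rho\equiv c_1(r_1+r_2)$ on this set, and put
$\phi=\|\Gamma\cdot y\|$ and $\hat F=F+\rho^2$. While $\hat F<F_0$, we have
\begin{equation}
\frac{d\hat F}{ds}\le-4\phi^2+4\phi\rho-12\rho^2\le-(\phi+\rho)^2,\qquad
\hat F^\theta\le F^\theta+\rho^{2\theta}\le c_2(\phi+\rho).
\end{equation}
Hence the inequality $\hat F<F_0$ persists once it holds at some $s_0$. As
$\|\dot y\|\le\phi+\rho$, we also have
$-d\hat F^{1-\theta}/ds\ge(1-\theta)\|\dot y\|/c_2$, unless $\hat F=0$, in
which case the trajectory is at rest. It follows that
\begin{equation}
\int_{s_0}^\infty\|\dot y\|\,ds\le\frac{c_2}{1-\theta}\,
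\hat F(s_0)^{1-\theta}\qquad\hbox{if}\quad\hat F(s_0)<F_0 . \label{length}
\end{equation}
Such a trajectory converges. Its limit is a fixed point with $F\le F_0$, and
lies in $\cA$ by the \L ojasiewicz inequality. The right-hand side of
(\ref{length}) tends to zero as the initial values of $(y,r_A)$ approach a
fixed point in $\cA$. Thus each point of $\cA$ is stable in the sense of
Lyapunov: a trajectory that starts sufficiently near it stays near it.

To find which trajectories reach $\cA$, we construct a function of the
couplings that is only rescaled by (\ref{action}). In models B and BL define,
for $\det u\ne0$,
\begin{equation}
A_\alpha=d_\alpha wu^{-1},\qquad \omega=A_0\wedge\dots\wedge A_{n-1} .
\end{equation}
Here each matrix is regarded as a vector in $\mathbb C^9$, so the components
of $\omega$ are the $n\times n$ minors formed from these vectors. Under
(\ref{action}),
\begin{equation}
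A_\alpha\to\frac{\det G_D}{G_{H_2}}\,(G_\cL)_{\alpha\beta}\,
G_QA_\beta G_Q^{-1} . \label{Atransf}
\end{equation}
By an {\it invariant} we mean a homogeneous polynomial $I(\omega)$, of degree
$j\ge1$, that is unchanged when all $A_\alpha$ are conjugated by one matrix of
$SL(3,\mathbb C)$. In models L and R we take instead
$\omega=d_0\wedge\dots\wedge d_{n-1}$, and require $I$ to be unchanged under
$d_\alpha\to G_Qd_\alpha G_D^T$ with $\det G_Q=\det G_D=1$. For each invariant
we set
\begin{equation}
P=|I(\omega)|^{6R_D/(nj)}\times
\begin{cases}
|\det u|^{2(R_U+R_D)}\,|\det w|^{2(R''-R_D)}&\hbox{(B, BL)},\\
|\det u|^{2R_U}&\hbox{(L, R)}.
\end{cases} \label{P}
\end{equation}
Under (\ref{action}), $\det u$ acquires the factor
$G_{H_2}^3\det G_Q\det G_U$, and $\det w$ the factor $(\det G_D)^2\det G_U$.
The factor for $|I|^{1/j}$ is $|\det G_\cL|\,|\det G_D/G_{H_2}|^n$ in the
first case, and $|\det G_\cL|\,|\det G_Q\det G_D|^{n/3}$ in the second.
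Comparing with (\ref{Sstar}), we find in both cases
\begin{equation}
P\to P\prod_\Phi|\det G_\Phi|^{m_\Phi S^*_\Phi},\qquad\hbox{and hence}\qquad
\dot P=-\Tr[S^*(\Gamma-\varepsilon)]\,P . \label{Pflow}
\end{equation}

We must check that the factor $u^{-1}$ does not make $P$ singular. Put
$m=\min(n,3)$. Right multiplication by $u^{-1}$ acts separately on the three
rows of a matrix. Each non-zero $n\times n$ minor of this map is thus, up to
sign, a product of at most $m$ minors of $u^{-1}$. By Jacobi's identity, each
minor of $u^{-1}$ is a polynomial in $u$ divided by $\det u$. Therefore
$(\det u)^m\omega$ is a polynomial in the couplings. When $I$ is evaluated on
this polynomial, the power of $|\det u|$ left in (\ref{P}) is
\begin{equation}
\nu=2(R_U+R_D)-\frac{6mR_D}{n}
=\frac{22}{67}\ \ ({\rm B}),\qquad\frac{2}{47}\ \ ({\rm BL}). \label{nu}
\end{equation}
This is positive, and so is $R''-R_D$. In all four models, then, $P$ is a
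product of positive rational powers of moduli of polynomials. It extends
continuously to all couplings and is homogeneous of degree $\Delta$, so
$P\le c_3\|y\|^\Delta$. There is an invariant for which $P(y)\ne0$ precisely
when
\begin{equation}
\det u\ne0,\qquad\det w\ne0,\qquad I(\omega)\ne0\ \hbox{for some invariant }I,
\label{basin}
\end{equation}
where the condition on $w$ is omitted in models L and R.

Suppose that the initial couplings satisfy (\ref{basin}), and consider
\begin{equation}
\Psi=\tfrac12\|y\|^2-\ln P .
\end{equation}
This function is finite along the trajectory by (\ref{Pflow}). It is bounded
below because $P\le c_3\|y\|^\Delta$. From (\ref{moment}), (\ref{F}) and
(\ref{Pflow}),
\begin{align}
\dot\Psi&=-\Tr[(S-S^*)(\Gamma-\varepsilon)]\nonumber\\
&=-\Tr(S-S^*)^2-\langle y,\Gamma^*\cdot y\rangle+\Tr[(S-S^*)\varepsilon]
\ \le\ -\tfrac12F+\tfrac12\Tr\varepsilon^2 . \label{lyapunov}
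\end{align}
The last term is integrable, so $\int_0^\infty F\,ds$ is finite. Since
$\rho\to0$, there is an $s_0$ with $\hat F(s_0)<F_0$. By (\ref{length}), the
trajectory converges to a point of $\cA$.

For the converse we show that every point $y$ of $\cA$ satisfies
(\ref{basin}). In models L and R, $u^\dagger u=f>0$. In models B and BL we use
the fact that the $d_\alpha$ are orthogonal in $\mathbb C^9$, with squared
norm $R_D/n$. For a unit vector $\xi\in\mathbb C^3$, the sum
$\sum_\alpha|\xi^\dagger d_\alpha|^2$ is at most $R_D$. It is also at most
$3R_D/n$, by Bessel's inequality applied to each of the three components of
$\xi^\dagger d_\alpha$. Eq.~(\ref{attractor}) then gives
\begin{equation}
0<\nu/6=q-mR_D/n\le uu^\dagger\le q,\qquad w^\dagger w\ge f-q>0 ,
\label{bounds}
\end{equation}
so neither determinant vanishes.

It remains to find an invariant that does not vanish. Note first that no $G$
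whose blocks all have unit determinant can decrease the norm of $y\in\cA$.
Such a $G$ is a unitary transformation times $e^X$, where $X$ has Hermitian
traceless blocks. The squared norm of the image of $y$ under $e^{tX}$ is a sum
of exponentials in $t$ with non-negative coefficients. It is therefore convex,
and its derivative at $t=0$ is $2\Tr(XS^*)=0$.

Now assume that all invariants vanish at $\omega$. By Hilbert's null cone
theorem~\cite{mumford}, a vector in a representation of a complex reductive
group at which all homogeneous invariants of positive degree vanish has zero
in the closure of its orbit. In models B and BL there is thus a sequence
$G_Q\in SL(3,\mathbb C)$ along which $\omega\to0$. Choose
$G_U^T=u^{-1}G_Q^{-1}u$ and $G_D^T=wG_U^Tw^{-1}$. These have unit determinant
and leave $u$ and $w$ fixed, so that $d_0\wedge\dots\wedge d_{n-1}\to0$. In
models L and R the theorem supplies both $G_Q$ and $G_D$, and we choose $G_U$
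as before. A further transformation $G_\cL\in SL(n,\mathbb C)$ makes the
$d_\alpha$ orthogonal and of equal norm, without changing their exterior
product. Then all $d_\alpha\to0$, and the squared norm tends to
$\Delta-6R_D<\Delta$, a contradiction.

At each point of $\cA$, therefore, some $P$ is non-zero. If a trajectory
converges to that point, this $P$ is non-zero for large $s$, and hence at
$s=0$ by (\ref{Pflow}). So (\ref{basin}) is necessary as well as sufficient.
We have also shown that some $P$ is not identically zero. The couplings that
violate (\ref{basin}) thus form a proper algebraic subset.

We can now deal with all the remaining fixed points without listing them. Let
$y_0\notin\cA$ be a fixed point, with matrices $S_0$ and $\Gamma_0$. Since
$\Tr(S_0\Gamma_0)=\langle y_0,\Gamma_0\cdot y_0\rangle=0$, we have
\begin{equation}
\sigma\equiv-\Tr(S^*\Gamma_0)
=\Tr(S_0-S^*)^2+\langle y_0,\Gamma^*\cdot y_0\rangle>0 .
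\end{equation}
Take a $P$ that is not identically zero, and an integer $p>0$ such that $P^p$
is a polynomial in ${\rm Re}\,y$ and ${\rm Im}\,y$. Let $\Pi(v)$ be the lowest
order non-zero homogeneous term of $P^p(y_0+v)$. Its degree is at most
$p\Delta$. At $r_A=0$ the linearized flow is $\dot v=Jv$, where $J$ is
$-\frac14$ times the Hessian of $F$, and so is real symmetric. The lowest
order part of (\ref{Pflow}), applied to $P^p$, reads
\begin{equation}
(Jv)\cdot\nabla\Pi(v)=p\sigma\,\Pi(v).
\end{equation}
In coordinates that diagonalize $J$, any monomial of $\Pi$ expresses $p\sigma$
as a sum of at most $p\Delta$ eigenvalues of $J$. Hence $J$ has an eigenvalue
not smaller than $\sigma/\Delta>0$.

We have thus proved our main result. {\it In each of the four models, the
infra-red stable fixed points of (\ref{flow}) are exactly the points of the
set $\cA$ given by (\ref{table}) and (\ref{attractor}). Every other fixed
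point has an exponentially growing mode. For any initial values of the gauge
couplings, a trajectory converges to a point of $\cA$ if and only if its
initial Yukawa couplings satisfy (\ref{basin}). This holds on an open dense
set whose complement has measure zero.}

The colourless couplings do not enter (\ref{basin}), and the proof applies
unchanged to the MSSM. In model B the invariants are generated by $\tr A_0$,
$\tr A_0^2$ and $\tr A_0^3$, so the last condition in (\ref{basin}) says that
$h_Dwh_U^{-1}$ is not nilpotent. In model R it says that $\det h_D\ne0$. In
model BL it is sufficient that the $4\times4$ matrix $\tr(A_\alpha A_\beta)$
have non-zero determinant, since this determinant is an invariant of degree
two in $\omega$.

Let us compare this with the fixed point of~\cite{anant,pp,pandita}. When
$h_\tau$ is allowed to run, that point has $h_t^2=h_b^2=\frac2{17}g_3^2$ and
$\lambda''^{\,2}_{233}=\frac{77}{102}g_3^2$. There $\Gamma_0$ is diagonal, and
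the entries of $51\,\Gamma_0$ are
\begin{gather}
Q:(-85,-85,-73),\qquad\overline U:(-85,-85,4),\qquad
\overline D:(-85,-8,4),\nonumber\\
H_1,H_2:69,\qquad L_a,\overline E_a,N:51 . \label{old}
\end{gather}
The sum of the three entries belonging to a quark coupling vanishes for $h_t$,
$h_b$ and $\lambda''_{233}$, and is negative for the other 51 quark couplings.
If a perturbation $v$ is orthogonal to $X\cdot y_0$ for every complex flavour
generator $X$, then $S$ is unchanged to first order by (\ref{moment}), and
$Jv=-\Gamma_0\cdot v$. If $X$ has a single non-zero entry, in position $ij$,
then $X\cdot y_0$ lies in the eigenspace of $\Gamma_0$ with eigenvalue
$(\Gamma_0)_{ii}-(\Gamma_0)_{jj}$. This is negative for only $2+2+3+3=10$ such
generators, from the blocks $Q,\overline U,\overline D,\cL$. At least
$51-10=41$ complex directions are therefore repulsive. The same count in model
B gives $24-7=17$. For instance, $h_c/g_3$ grows as $e^{101s/51}$, and
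$\lambda'_{111}/g_3$ as $e^{7s/3}$. The truncations used in the earlier work
omit these directions. They have $\det u=0$, and so lie outside the basin
(\ref{basin}).

With baryon number violation alone, we can also determine which point of $\cA$
is reached. Here $q=29/201$ and $f=233/402$. At the limit point, unitary
flavour rotations make $u$ positive and diagonal, and then, by
(\ref{attractor}), bring $w$ to the form $(f-u^2)^{1/2}$. The other conditions
give $d_0d_0^\dagger=d_0^\dagger d_0=q-u^2$. Thus $d_0$ is normal, and $u$ and
$w$ are functions of $d_0d_0^\dagger$. A rotation with
$G_U=G_D=\overline{G_Q}\in SU(3)$ conjugates all three matrices by $G_Q$, and
can be chosen to diagonalize them together. Let $\zeta_1,\zeta_2,\zeta_3$ be
the eigenvalues of $h_Dwh_U^{-1}$ at the initial scale. They are not all zero,
and by (\ref{Atransf}) the evolution changes them only by a common factor.
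Absorbing the phase of this factor in $H_1$, we obtain the limit
\begin{equation}
u=\diag\big(\sqrt{x_i}\,\big),\quad w=\diag\big(\sqrt{f-x_i}\,\big),\quad
d_0=\diag\big(e^{i\arg\zeta_i}\sqrt{q-x_i}\,\big), \label{limit}
\end{equation}
where, for some $\tau>0$,
\begin{equation}
\frac{(q-x_i)(f-x_i)}{x_i}=\tau|\zeta_i|^2,\qquad0<x_i\le q,\qquad
x_1+x_2+x_3=\frac{23}{67} . \label{xi}
\end{equation}
These equations have exactly one solution. The left-hand side of the first
decreases strictly from $\infty$ to $0$ on $(0,q]$, and so defines
$x_i(\tau)$. As $\tau$ increases from zero to infinity, $\sum_ix_i$ decreases
strictly from $87/201$ to at most $58/201$, passing once through $69/201$.
Up to a change of flavour basis, the limit therefore depends on the 38 initial
complex couplings only through $\zeta_1:\zeta_2:\zeta_3$. Three $B$ violating
couplings survive, and by (\ref{bounds}) each has $\lambda''^{\,2}/g_3^2$
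between $175/402$ and $211/402$. For $\alpha_3\simeq0.1$ this means
$0.74\lesssim\lambda''\lesssim0.81$, below the value $0.98$ inferred
in~\cite{pp}.

We now consider the quark masses. Let $R_t\ge R_c\ge R_u$ be the eigenvalues
of $uu^\dagger$. On $\cA$ they are all equal to $119/744$ in model L, and to
$7/39$ in model R. In the other two models $R_U/3\le R_t\le q$ and
$R_c\ge(R_U-q)/2$, so that
\begin{align}
{\rm B}:&\qquad\frac{23}{201}\le R_t\le\frac{29}{201},\qquad
\frac{R_c}{R_t}\ge\frac{20}{29},\nonumber\\
{\rm BL}:&\qquad\frac{16}{141}\le R_t\le\frac{28}{141},\qquad
\frac{R_c}{R_t}\ge\frac5{14} . \label{top}
\end{align}
These bounds are sharp. The lower limits on $R_t$ are attained by
(\ref{example}). The others are attained when
$u^2=\diag(q-R_D/2,\,q-R_D/2,\,q)$ and $w^2=f-u^2$, with $u$ and $w$ positive.
One takes $d_0=\sqrt{R_D/2}\,\diag(1,1,0)$ in model B. In model BL one takes
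the $d_\alpha$ to be $\sqrt{R_D/4}$ times the four matrix units of the upper
$2\times2$ block. At every stable fixed point, then, $h_t\lesssim0.50$ for
$\alpha_3\simeq0.1$, which corresponds to a running top mass of at most about
$87$ GeV. The conflict with the top mass found in~\cite{pp} thus cannot be
removed by any choice of flavour structure. In addition $h_c/h_t>0.59$,
whatever the values of $\alpha_3$ and $\tan\beta$.

We turn to lepton number violation, for which the earlier conclusion is
reversed. In models BL and L the last equation of (\ref{attractor}) holds in
every orthonormal basis of the four doublets. Whichever combination is called
$H_1$, each stable fixed point therefore has
\begin{equation}
\sum_{abc}|\lambda'_{abc}|^2=3\tr h_Dh_D^\dagger
=\frac9{47}\,g_3^2\ \ ({\rm BL}),\qquad\frac{231}{248}\,g_3^2\ \ ({\rm L}),
\label{lepton}
\end{equation}
while $\lambda_{abc}/g_3$ and $\lambda_a/g_3$ vanish. This violation of $L$
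cannot be rotated away. It is easy to see why it does not appear with a single
quark generation. The four matrices $d_\alpha$ are then multiples of one
matrix, and a rotation of the doublets turns $\lambda'_{333}$ into $h_b$. With
three generations the $d_\alpha$ can be linearly independent, and the flow
makes them orthogonal and of equal norm.

The result also fixes the limit of the soft trilinear couplings $a^{ijk}$,
which we take to have the same symmetries as $Y^{ijk}$ but arbitrary flavour
structure. Their one-loop equation is~\cite{jj,rge}
\begin{gather}
16\pi^2\frac{da}{d\ln\mu}
=\Big(g_3^2S-2\sum_Ag_A^2C_A\Big)\cdot a+K\cdot Y,\nonumber\\
K^i{}_j=a^{ikl}\,\overline{Y^{jkl}}+4\sum_AM_Ag_A^2(C_A)^i{}_j ,
\end{gather}
where the gaugino masses run as $M_A\propto g_A^2$, and we assume $M_3\ne0$.
Put $v=y+a/(g_3M_3)$ and $T^i{}_j=\frac12v^{ikl}\overline{y^{jkl}}$. Then
\begin{equation}
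\dot v=-6v-(\Gamma-\varepsilon)\cdot v-2T\cdot y
+2(\Gamma-\tilde\varepsilon)\cdot y,\qquad
\tilde\varepsilon=2\sum_{A=1,2}r_AC_A\frac{M_A}{M_3} .
\end{equation}
We have $\langle v,T\cdot y\rangle=\Tr TT^\dagger\ge0$. In the basin
(\ref{basin}), $\Gamma-\varepsilon$ tends to $\Gamma^*$, which acts
non-negatively, and $(\Gamma-\tilde\varepsilon)\cdot y\to0$. Hence
$d\|v\|^2/ds\le-10\|v\|^2+o(1)$ for large $s$, and $v\to0$. The known fixed
point $a=-M_3Y$~\cite{fjj} is thus approached, in units of $g_3M_3$, from
arbitrary initial soft trilinear matrices.

To conclude, we have found all infra-red stable fixed points of the one-loop
Yukawa equations of the NMSSM and the MSSM with R-parity violation, together
with their exact basin of attraction, without assuming any hierarchy among the
couplings. The fixed point with only $h_t$, $h_b$ and $\lambda''_{233}$
non-zero is unstable once the lighter generations are included. Almost every
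trajectory instead reaches a fixed point with generation independent anomalous
dimensions, which obeys the sum rules (\ref{table}) and violates each of $B$
and $L$ unless a symmetry forbids it. As in the earlier work on true fixed
points, these statements concern the limit $s\to\infty$ of the one-loop
equations. The interval between the unification and weak scales corresponds to
only $s\simeq0.15$, so they are not bounds on the weak scale couplings. Indeed,
(\ref{top}) shows that the observed couplings are far from every stable fixed
point, and those of model BL would also give rapid proton
decay~\cite{smirnov}. Within these models the observed quark hierarchy must
come from the boundary conditions, and cannot be attributed to an infra-red
stable fixed point.

\end{document}
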